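\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\G}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\allowdisplaybreaks

\title[Higher order persistence via a single substitution]
{Higher order persistence of zeros and periodic solutions via a single
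substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\^andido, Llibre and Novaes gave a criterion, of arbitrary order $k$, for a
zero of
\[
g(z,\e)=g_0(z)+\e g_1(z)+\cdots+\e^kg_k(z)+\CO(\e^{k+1})
\]
to bifurcate from a manifold of zeros of $g_0$, and they deduced a criterion
for periodic solutions. We prove both by one explicit substitution, Taylor's
formula and Brouwer's fixed point theorem. No implicit function is constructed
and no degree is computed. The original statements involve an exponent
$l\leq(k+r+1)/2$, where $r$ is the order of the first nonzero bifurcation
function. Our proof covers every $l<(k+r+1)/2$. In the case of equality we show
that both statements are false, and we recover them under an additional
inequality whose constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the two main results of C\^andido, Llibre and Novaes
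\cite{CLN}. One of them (Theorem \ref{tA}) produces zeros of a function
\begin{equation}\label{gz}
g(z,\e)=\sum_{i=0}^k\e^ig_i(z)+\CO(\e^{k+1})
\end{equation}
near a manifold $\CZ$ of zeros of $g_0$. The other (Theorem \ref{tB}) produces
$T$--periodic solutions of a $T$--periodic system
\begin{equation}\label{ds}
x'=F(t,x,\e)=\sum_{i=0}^k\e^iF_i(t,x)+\CO(\e^{k+1})
\end{equation}
near a manifold of $T$--periodic solutions of $x'=F_0(t,x)$.

\smallskip

In both problems one computes bifurcation functions $f_1,\ldots,f_k$, the first
nonzero one being $f_r$. One then looks for a zero of
$\CF^k=\e^rf_r+\cdots+\e^kf_k$ at which the derivative of $\CF^k$ has an inverse
of size $\CO(\e^{-l})$. The results of \cite{CLN} are stated for
$l\leq(k+r+1)/2$, and \emph{they are false when equality holds}. For instance,
\[
g(a,b,\e)=\big(\e(a^2-\e a+\e^2),\,b\big)
\]
has no real zero for $\e\neq0$. Yet $\CF^2=\e a^2-\e^2a$ vanishes at $a=0$ with
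derivative $-\e^2$, so the hypotheses hold with $(k,r,l)=(2,1,2)$. We therefore
prove Theorems \ref{tA} and \ref{tB} for $l<(k+r+1)/2$, with the original
conclusions. Theorem \ref{tC} gives a counterexample for every remaining triple
$(k,r,l)$, together with a sharp condition that restores the conclusions.

\smallskip

The first order theory is classical, see Malkin \cite{Ma} and, for a modern
treatment, \cite{BFL}. Higher orders were studied in \cite{LN,GLWZ} before
\cite{CLN}. The proof in \cite{CLN} is a Lyapunov--Schmidt reduction. It solves
part of the equations by the Implicit Function Theorem, identifies the
derivatives of the implicit function and of the reduced map by Fa\`a di Bruno's
formula, and compares two Brouwer degrees by means of a lower bound on a
shrinking sphere. Later works such as \cite{LNR,CN} quote the result, and we
know of no other proof of it.

\smallskip

The work closest to ours in method is that of Kamenskii, Makarenkov and Nistri
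\cite{KMN}. At first order, they replace the reduction by a linear scaling of
the variables and then apply the Implicit Function Theorem. Correcting a high
order approximate solution by Newton's map is also an old idea, familiar from
Hensel's lemma and the Newton--Kantorovich theorem \cite{KA}. It is applied to
degenerate periodic orbits of Hamiltonian systems in \cite{PSD}, under a strict
inequality between exponents analogous to ours; see \cite{St} for a related
lifting of approximate solution curves. The condition in Theorem \ref{tC} is of
Kantorovich type, and it is known that in finite dimension such conditions yield
zeros by topological arguments \cite{AFHM}.

\smallskip

What we add is a substitution $z=Z_\e(u)$, written explicitly in terms of the
data, for which
\[
\big|\e^{-k-1}g(Z_\e(u),\e)-u\big|\leq M+o(1)
\]
on every ball, with $M$ independent of the ball. A zero then comes from
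Brouwer's fixed point theorem on the ball of radius $M+1$. The substitution
follows a polynomial deformation of $\CZ$, which takes the place of the implicit
function. The bifurcation functions are by definition the Taylor coefficients
of $g$ along this deformation, so nothing remains to be identified. Moreover,
the remainder in \eqref{gz} is never differentiated and need only be continuous
in $z$.

\smallskip

Section \ref{mr} contains the statements. Section \ref{pA} is devoted to the
proof of Theorem \ref{tA}, and section \ref{pB} to that of Theorem \ref{tB}. The
borderline exponent and the counterexamples are treated in section \ref{pC},
which the two preceding sections do not use.

\section{Statements of the main results}\label{mr}

One piece of notation serves for both problems. Let $\psi_0,\ldots,\psi_k$ be
functions of a vector variable, and let $\p^L\psi_j$ be their derivatives at a
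given point, regarded as symmetric multilinear maps. For vectors
$v_1,\ldots,v_k$ and $1\leq i\leq k$, we denote by $B_i(\psi;v_1,\ldots,v_i)$
the coefficient of $\e^i$ in the polynomial
\[
\sum_{j+L\leq k}\frac{\e^j}{L!}\,\p^L\psi_j
\Big(\sum_{s=1}^k\frac{\e^s}{s!}v_s\Big)^L.
\]
By the multinomial theorem,
\[
B_i(\psi;v_1,\ldots,v_i)=\psi_i+\sum_{s=1}^i\sum_{S_s}
\frac{\p^{\,c_1+\cdots+c_s}\psi_{i-s}\;v_1^{c_1}\cdots v_s^{c_s}}
{c_1!\,c_2!\,2!^{c_2}\cdots c_s!\,s!^{c_s}},
\]
where $S_s$ consists of the solutions of $c_1+2c_2+\cdots+sc_s=s$ in nonnegative
integers. This is the form in which $B_i$ appears in \cite{CLN}. Notice that
$B_i$ involves only the $\p^L\psi_j$ with $j+L\leq i$, and that it contains
$v_i$ only in the term $\p\psi_0\,v_i/i!$. Vectors carry the Euclidean norm, and
multilinear maps the operator norm.

\subsection{Bifurcation of zeros}

Let $k\geq1$, let $\D\subset\R^n$ be open and bounded, and let $g$ be as in
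\eqref{gz}, with $g_i:\D\to\R^n$ of class $\C^{k+1}$. We suppose that $g$ is
continuous in $z$ and that the bound on the remainder is uniform on compact
subsets of $\D$. Fix $1\leq m\leq n$, write $z=(a,b)\in\R^m\times\R^{n-m}$, and
put $\pi z=a$ and $\pi^\perp z=b$. When $m=n$, everything that refers to $b$ is
to be omitted.

Let $V\subset\R^m$ be open and bounded, with closure $\cl(V)$. Let $\be$ be a
$\C^{k+1}$ map from a neighborhood of $\cl(V)$ to $\R^{n-m}$, and put
\[
z_\al=(\al,\be(\al)),\qquad \CZ=\{z_\al:\al\in\cl(V)\}.
\]
The basic assumption is
\begin{itemize}
\item[(H$_a$)] $\CZ\subset\D$ and $g_0=0$ on $\CZ$.
\end{itemize}

Write $\G_\al=\p_b\pi g_0(z_\al)$ and $\De_\al=\p_b\pi^\perp g_0(z_\al)$. If
$\De_\al$ is invertible, the vectors $\ga_i(\al)\in\R^{n-m}$ and the
\emph{bifurcation functions} $f_i(\al)\in\R^m$ are defined recursively by
\begin{equation}\label{rec}
B_i\big(g;\ga_1(\al),\ldots,\ga_i(\al)\big)=(f_i(\al),0),\qquad i=1,\ldots,k,
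\end{equation}
where the derivatives are taken with respect to $b$ at $z_\al$. The last $n-m$
components of \eqref{rec} determine $\ga_i$, and then the first $m$ determine
$f_i$. These are the two recurrences of \cite{CLN}.\footnote{We refer throughout
to the arXiv version. Its displayed recurrence for $\ga_i$, $i\geq2$, omits the
term $\pi^\perp g_i(z_\al)$. This is a misprint: the term is needed in its
Claim 1, and it appears in its explicit formulas for $\ga_2$ and $\ga_3$.} Set
\[
\ga(\al,\e)=\sum_{i=1}^k\frac{\e^i}{i!}\ga_i(\al),\qquad
\CF^k(\al,\e)=\sum_{i=1}^k\e^if_i(\al).
\]

\begin{mtheorem}\label{tA}
Suppose that {\rm(H$_a$)} holds, and that there are positive integers $r\leq k$
and $l$, and constants $\e_0,P_0>0$, with the following properties:
\begin{itemize}
\item[$(i)$] $\De_\al$ is invertible for all $\al\in\cl(V)$;
\item[$(ii)$] $f_1,\ldots,f_{r-1}$ vanish on $V$;
\item[$(iii)$] $\CF^k(\cdot,\e)$ has a zero $a_\e\in V$ whenever
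$0<|\e|\leq\e_0$;
\item[$(iv)$] $|\p_\al\CF^k(a_\e,\e)\,\xi|\geq P_0|\e|^l|\xi|$ for these $\e$
and all $\xi\in\R^m$.
\end{itemize}
If $l<(k+r+1)/2$, then for every small $\e\neq0$ the function $g(\cdot,\e)$ has
a zero $z(\e)$ satisfying
\begin{equation}\label{est}
|\pi z(\e)-\pi z_{a_\e}|=\CO(\e^{k+1-l}),\qquad
|\pi^\perp z(\e)-\pi^\perp z_{a_\e}|=\CO(\e).
\end{equation}
\end{mtheorem}

The points $a_\e$ need not depend continuously on $\e$, and they may approach
the boundary of $V$. In \cite{CLN} the inequality $(iv)$ is written for
$\xi\in V$ but is used for vectors in every direction. Example \ref{ex} shows
that it has to be read as above.

\begin{corollary}\label{c1}
Suppose that {\rm(H$_a$)} and $(i)$ hold and that $f_1,\ldots,f_{k-1}$ vanish on
$V$. Let $\al^*\in V$ be a zero of $f_k$ at which $\p f_k$ is invertible. Then
for small $\e$ the function $g(\cdot,\e)$ has a zero
$z(\e)=z_{\al^*}+\CO(\e)$.
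\end{corollary}

Both proofs are given in section \ref{pA}.

\subsection{Bifurcation of periodic solutions}

Let the right-hand side $F$ of \eqref{ds} be of class $\C^{k+1}$ for
$(t,x)\in\s^1\times\D$ and small $\e$, where $\s^1=\R/T\mathbb{Z}$. We write
$x(t,z,\e)$ for the solution with initial value $z$ at $t=0$. The basic
assumption is now
\begin{itemize}
\item[(H$_b$)] $\CZ\subset\D$ and $x(\cdot,z,0)$ is $T$--periodic for all
$z\in\CZ$.
\end{itemize}
Choose a fundamental matrix $Y(t,z)$ of $y'=\p_xF_0(t,x(t,z,0))\,y$ with
$Y(0,z)$ of class $\C^k$, for instance $Y(0,z)=Id$. Define $y_i(t,z)$
recursively by the linear initial value problems
\begin{equation}\label{yi}
y_i'=i!\,B_i(F;y_1,\ldots,y_i),\qquad y_i(0,z)=0,\qquad i=1,\ldots,k,
\end{equation}
where the derivatives are taken with respect to $x$ at $(t,x(t,z,0))$. Variation
of constants turns \eqref{yi} into the integral recurrence of \cite{CLN}. The
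\emph{averaged functions} are
\begin{equation}\label{gi}
g_0(z)=Y(T,z)^{-1}\big(x(T,z,0)-z\big),\qquad
g_i(z)=Y(T,z)^{-1}\frac{y_i(T,z)}{i!}.
\end{equation}
From them we form $\G_\al$, $\De_\al$, $\ga$, $f_i$ and $\CF^k$ as before. On
$\CZ$ we have $x(T,z,0)=z$ and $\p_zx(T,z,0)=Y(T,z)Y(0,z)^{-1}$. So $\De_\al$ is
the lower right $(n-m)\times(n-m)$ block of $Y(0,z_\al)^{-1}-Y(T,z_\al)^{-1}$.

\begin{mtheorem}\label{tB}
Suppose that {\rm(H$_b$)} holds and that the functions \eqref{gi} satisfy
$(i)$--$(iv)$. If $l<(k+r+1)/2$, then for every small $\e\neq0$ system
\eqref{ds} has a $T$--periodic solution whose initial value $z(\e)$ satisfies
\eqref{est}.
\end{mtheorem}

\begin{corollary}\label{c2}
Suppose that {\rm(H$_b$)} and $(i)$ hold and that $f_1,\ldots,f_{k-1}$ vanish on
$V$. Let $\al^*\in V$ be a zero of $f_k$ at which $\p f_k$ is invertible. Then
for small $\e$ system \eqref{ds} has a $T$--periodic solution with initial value
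$z_{\al^*}+\CO(\e)$.
\end{corollary}

These two results are obtained in section \ref{pB} by finding zeros of
\begin{equation}\label{gode}
g(z,\e)=Y(T,z)^{-1}\big(x(T,z,\e)-z\big).
\end{equation}

\subsection{The borderline exponent}

If $2l=k+r+1$, then $r<l\leq k$, and the size of the remainder matters. Put
$\Pi_\al=\pi-\G_\al\De_\al^{-1}\pi^\perp$ and
\[
\kappa_\e=\|\p^2f_r(a_\e)\|,\qquad
\mu_\e=|\e|^{-k-1}\big|\Pi_{a_\e}\,
g\big(a_\e,\be(a_\e)+\ga(a_\e,\e),\e\big)\big|.
\]
For system \eqref{ds} the function $g$ here is \eqref{gode}.

\begin{mtheorem}\label{tC}
Let $r\leq k$ and $l$ be positive integers with $2l=k+r+1$.
\begin{itemize}
\item[(a)] Assume the other hypotheses of Theorem \ref{tA}, with $g$ of class
$\C^{k+1}$ in $(z,\e)$, or the other hypotheses of Theorem \ref{tB}. The
conclusion of that theorem holds provided that
\begin{equation}\label{K}
\limsup_{\e\to0}\,2\kappa_\e\mu_\e<P_0^2.
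\end{equation}
\item[(b)] There are a polynomial function \eqref{gz} and a polynomial system
\eqref{ds} which satisfy those other hypotheses, with $f_r\not\equiv0$ and
$2\kappa_\e\mu_\e\to P_0^2$, such that for all $\e\neq0$ the function has no
zero and the system has no periodic solution.
\end{itemize}
\end{mtheorem}

The proof is in section \ref{pC}. The application in \cite[section 5]{CLN} has
$(k,r,l)=(2,1,2)$, so it needs a separate justification, which we do not
attempt.

\section{Proof of Theorem \ref{tA} and Corollary \ref{c1}}\label{pA}

Apart from Taylor's formula we use only Brouwer's theorem \cite{Br}: \emph{a
continuous map of a nonempty compact convex subset of $\R^n$ into itself has a
fixed point.}

Since $a_\e$ may approach the boundary of $V$, we let $\al$ range over a small
compact neighborhood $U$ of $\cl(V)$, and we put $\de(\al)=\dist(\al,V)$. The
$\C^{k+1}$ function $\al\mapsto g_0(z_\al)$ vanishes on $\cl(V)$ together with
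its derivatives, so it is $o(\de(\al)^{k+1})$ as $\de(\al)\to0$. Hence Taylor's
formula gives, uniformly for $\al\in U$ and small $(v,\e)$,
\begin{equation}\label{E}
g(\al,\be(\al)+v,\e)=G_\al(v,\e)+\CO\big((|v|+|\e|)^{k+1}\big)
+o\big(\de(\al)^{k+1}\big),
\end{equation}
where
\begin{equation}\label{G}
G_\al(v,\e)=\sum_{1\leq j+L\leq k}\frac{\e^j}{L!}\,\p_b^Lg_j(z_\al)\,v^L.
\end{equation}
We record that
\begin{itemize}
\item[(P)] $G_\al$ is a polynomial in $(v,\e)$ of degree at most $k$ with no
constant term, whose coefficients of total degree $i$ are $\C^{k+1-i}$ in $\al$.
\end{itemize}

\begin{lemma}\label{key}
The functions $\ga_i$ and $f_i$ extend to $\C^{k+1-i}$ functions on $U$. There
is a constant $M$ such that, for $\al\in U$, small $\e$ and $|w|\leq|\e|^k$,
\[
g\big(\al,\be(\al)+\ga(\al,\e)+w,\e\big)
=\big(\CF^k(\al,\e)+\G_\al w,\ \De_\al w\big)+E,
\]
with $|E|\leq M|\e|^{k+1}+o(\de(\al)^{k+1})$.
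\end{lemma}

\begin{proof}
The matrices $\G_\al$ and $\De_\al$ are the two blocks of $\p_vG_\al(0,0)$, and
by $(i)$ we may take $U$ so small that $\De_\al$ is invertible on it. The
recurrence \eqref{rec} says exactly that
\[
G_\al(\ga(\al,\e),\e)=(\CF^k(\al,\e),0)+\CO(\e^{k+1}),
\]
and we use this identity as the definition on all of $U$. It expresses $\ga_i$
and $f_i$ as polynomials in the entries of $\De_\al^{-1}$ and the coefficients
of $G_\al$ of degree at most $i$. So they are $\C^{k+1-i}$ by (P). Since
$\ga=\ga(\al,\e)$ and $w$ are $\CO(\e)$,
\[
G_\al(\ga+w,\e)=G_\al(\ga,\e)+(\G_\al w,\De_\al w)+\CO(|\e||w|).
\]
It remains to put $v=\ga+w$ in \eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $A_\e=\p_\al\CF^k(a_\e,\e)$. By $(iv)$ this matrix is invertible and
$\|A_\e^{-1}\|\leq P_0^{-1}|\e|^{-l}$. Given $u\in\R^n$, let $(h,w)$ be the
solution of the triangular linear system
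\begin{equation}\label{lin}
\big(A_\e h+\G_{a_\e}w,\ \De_{a_\e}w\big)=\e^{k+1}u.
\end{equation}
Put $\al=a_\e+h$ and
\[
Z_\e(u)=\big(\al,\ \be(\al)+\ga(\al,\e)+w\big),\qquad
\Phi_\e(u)=u-\e^{-k-1}g(Z_\e(u),\e).
\]
All estimates below are for $\e\to0$, uniformly for $u$ in any fixed ball.

The integer $l$ is at most $k$, because $2l\leq k+r+1\leq2k+1$. So \eqref{lin}
gives
\begin{equation}\label{hw}
w=\CO(\e^{k+1}),\qquad h=\CO(\e^{k+1-l})=\CO(\e).
\end{equation}
In particular, for small $\e$ the map $\Phi_\e$ is defined and continuous on the
ball, and Lemma \ref{key} applies with $\de(\al)\leq|h|=\CO(\e)$.

Expand each $f_i$ at $a_\e$ to order $k+1-i$. Since $h=\CO(\e)$ and the
derivatives involved are uniformly continuous on $U$,
\[
\CF^k(\al,\e)=\sum_{i=1}^k\sum_{j=0}^{k+1-i}\frac{\e^i}{j!}\,
\p^jf_i(a_\e)\,h^j+o(\e^{k+1}).
\]
The terms with $i<r$ vanish by $(ii)$, as $V$ is open. Those with $j=0$ add up
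to $0$ by $(iii)$, and those with $j=1$ add up to $A_\e h$. Therefore
\begin{equation}\label{Fk}
\CF^k(\al,\e)=A_\e h+\CO(|\e|^r|h|^2)+o(\e^{k+1})=A_\e h+o(\e^{k+1}),
\end{equation}
because the hypothesis $l<(k+r+1)/2$ means that $r+2(k+1-l)>k+1$.

By \eqref{hw}, replacing $\G_\al w$ and $\De_\al w$ by $\G_{a_\e}w$ and
$\De_{a_\e}w$ costs only $o(\e^{k+1})$. Lemma \ref{key}, \eqref{Fk} and
\eqref{lin} now give $g(Z_\e(u),\e)=\e^{k+1}u+E+o(\e^{k+1})$, whence
\[
|\Phi_\e(u)|\leq M+o(1).
\]
Thus for small $\e\neq0$ the map $\Phi_\e$ sends the ball $|u|\leq M+1$ into
itself, and it has a fixed point $u_\e$ there. The point $z(\e)=Z_\e(u_\e)$ is a
zero of $g(\cdot,\e)$. It satisfies \eqref{est} by \eqref{hw}, since $\be$ is
$\C^1$ and $\ga=\CO(\e)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Here $\CF^k=\e^kf_k$ on $V$. Apply Theorem \ref{tA} with $r=l=k$, $a_\e=\al^*$
and $P_0=\|\p f_k(\al^*)^{-1}\|^{-1}$, and put $z(0)=z_{\al^*}$.
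\end{proof}

\section{Proof of Theorem \ref{tB} and Corollary \ref{c2}}\label{pB}

We use the standard fact that the general solution of a $\C^{k+1}$ system with
parameters has an open domain and is of class $\C^{k+1}$ \cite[Chapter V]{Ha}.

\begin{proof}[Proof of Theorem \ref{tB}]
By (H$_b$) and the compactness of $\CZ$, the solution $x(t,z,\e)$ exists on
$[0,T]$ for $z$ near $\CZ$ and small $\e$. Compare the coefficients of $\e^i$ on
the two sides of
\[
x(t,z,\e)=z+\int_0^tF(\tau,x(\tau,z,\e),\e)\,d\tau.
\]
By the definition of $B_i$, the derivatives $\p_\e^ix(t,z,0)$ solve \eqref{yi},
so they are the functions $y_i$. Hence the function \eqref{gode} has the
expansion \eqref{gz} with the coefficients \eqref{gi}. It satisfies (H$_a$), and
its zeros are initial values of $T$--periodic solutions. If the functions $g_i$
are $\C^{k+1}$, Theorem \ref{tA} finishes the proof.

In general $g$ is only $\C^k$. However, section \ref{pA} used the regularity of
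the $g_i$ only to obtain \eqref{E} with a polynomial that satisfies (P) on $U$
and equals \eqref{G} on $\cl(V)$. We check this directly. Write $g=Nd$, where
$N(z)=Y(T,z)^{-1}$ is $\C^k$ and $d(z,\e)=x(T,z,\e)-z$ is $\C^{k+1}$. Since
$d(\cdot,0)$ vanishes on $\CZ$, Taylor's formula gives an expansion \eqref{E} of
$d$ with property (P). Multiply it by
\[
N(\al,\be(\al)+v)=\sum_{j=0}^{k-1}\frac1{j!}\,\p_b^jN(z_\al)\,v^j+\CO(|v|^k).
\]
The polynomial of $d$ has no constant term, so we obtain \eqref{E} for $g$, with
$G_\al$ the part of degree at most $k$ of the product of the two polynomials.
A coefficient of degree $i$ of $G_\al$ involves only coefficients of $d$ of
degree at most $i$ and derivatives $\p_b^jN(z_\al)$ with $j\leq i-1$. All of
these are $\C^{k+1-i}$, so (P) holds. Finally, for $\al\in\cl(V)$ the last term
of \eqref{E} vanishes, so $G_\al$ is the Taylor polynomial \eqref{G}.
\end{proof}

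\begin{proof}[Proof of Corollary \ref{c2}]
Apply Theorem \ref{tB} with the choices made in the proof of Corollary \ref{c1}.
\end{proof}

\section{Proof of Theorem \ref{tC}}\label{pC}

\begin{proof}[Proof of statement {\rm(a)}]
We keep the map $\Phi_\e$ of section \ref{pA}, for which \eqref{hw} still holds,
and we compute it up to $o(1)$.

Since $g$ is $\C^{k+1}$, the $\CO$--term in \eqref{E} equals
$H_\al(v,\e)+o((|v|+|\e|)^{k+1})$, where $H_\al$ is a homogeneous polynomial of
degree $k+1$ depending continuously on $\al$. For the function \eqref{gode} the
same follows by expanding $d$ to order $k+1$ and $N$ to order $k$. Let
$\rho(\al)$ be the coefficient of $\e^{k+1}$ in
$(G_\al+H_\al)(\ga(\al,\e),\e)$. It is continuous on $U$, and under \eqref{hw}
the proof of Lemma \ref{key} gives
\[
\e^{-k-1}E=\rho(\al)+o(1)=\rho(a_\e)+o(1).
\]
In the expansion preceding \eqref{Fk} we must now keep the term $(i,j)=(r,2)$,
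while the other terms with $j\geq2$ are $\CO(|\e|^{r+1}|h|^2)=\CO(\e^{k+2})$.
Consequently
\begin{equation}\label{Phi}
\Phi_\e(u)=\Phi_\e(0)-(q_\e(u),0)+o(1),\qquad
q_\e(u)=\tfrac12\,\e^{r-k-1}\p^2f_r(a_\e)\,h^2.
\end{equation}

Write $\Pi=\Pi_{a_\e}$. We have $|\Phi_\e(0)|\leq M$ by Lemma \ref{key}, and
$|\Pi\Phi_\e(0)|=\mu_\e$ by definition. So $\mu_\e$ is bounded, as is
$\kappa_\e$. By \eqref{lin}, $h=\e^{k+1}A_\e^{-1}\Pi u$, and since $2l=k+r+1$,
\[
|q_\e(u)|\leq\frac{\kappa_\e}{2P_0^2}\,|\Pi u|^2.
\]
By \eqref{K} there are $\theta\in(0,1)$ and $\eta>0$ such that
$2\kappa_\e\mu_\e\leq\theta P_0^2$ and $\kappa_\e\eta\leq(1-\theta)P_0^2$ for
small $\e$. The compact convex sets
\[
K_\e=\{u\in\R^n:\ |\Pi u|\leq2\mu_\e+\eta,\ |\pi^\perp u|\leq M+1\}
\]
lie in a fixed ball. For $u\in K_\e$, formula \eqref{Phi} gives
$|\pi^\perp\Phi_\e(u)|\leq M+o(1)$ and
\begin{align*}
|\Pi\Phi_\e(u)|&\leq\mu_\e+\frac{\kappa_\e}{2P_0^2}(2\mu_\e+\eta)^2+o(1)\\
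&\leq(1+\theta)\mu_\e+\frac{1+\theta}{2}\,\eta+o(1).
\end{align*}
Hence $\Phi_\e(K_\e)\subset K_\e$ for small $\e\neq0$, and a fixed point gives
the required zero as before.
\end{proof}

\begin{proof}[Proof of statement {\rm(b)}]
Put $s=l-r\geq1$, so that $r+2s=k+1$. The polynomial
\begin{align*}
p(a,\e)&=\e^r\Big(\big(a-\tfrac12\e^s\big)^2+\e^{2s+2}\Big)\\
&=\e^ra^2-\e^la+\tfrac14\e^{k+1}+\e^{k+3}
\end{align*}
has no real zero when $\e\neq0$. In both examples we take $n=2$, $m=1$,
$\D=(-2,2)^2$, $V=(-1,1)$, $\be=0$, $a_\e=0$ and $P_0=1$.

The function is $g(a,b,\e)=(p(a,\e),b)$, which has no zero for $\e\neq0$. Here
$\De_\al=1$, $\G_\al=0$, $\ga=0$ and $\CF^k=\e^r\al^2-\e^l\al$. So (H$_a$) and
$(i)$--$(iv)$ hold, with $\kappa_\e=2$ and $\mu_\e\to1/4$.

The system is $a'=p(a,\e)$, $b'=b$, with $T=1$ and $Y=\mathrm{diag}(1,e^t)$. It
satisfies (H$_b$). For $\e\neq0$ it has no periodic solution, because $a$ is
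strictly monotone. Let $a(t,\al,\e)$ be the solution of the first equation
starting at $\al$. Then \eqref{gode} reads
\[
g(\al,b,\e)=\big(a(1,\al,\e)-\al,\ (1-e^{-1})b\big).
\]
Thus $\De_\al=1-e^{-1}$, $\G_\al=0$, $\ga=0$, and $\CF^k$ is the Taylor
polynomial of order $k$ in $\e$ of
$a(1,\al,\e)-\al=\e^r\al^2+\CO(\e^{r+1})$. Gronwall's inequality gives
$a(t,0,\e)=\CO(\e^{k+1})$ on $[0,1]$. It follows that
\begin{align*}
a(1,0,\e)&=\tfrac14\e^{k+1}+\CO(\e^{k+2}),\\
\p_\al a(1,0,\e)&=\exp\int_0^1\big(2\e^ra(t,0,\e)-\e^l\big)\,dt
=1-\e^l+\CO(\e^{k+1}).
\end{align*}
So $\CF^k(0,\e)=0$ and $\p_\al\CF^k(0,\e)=-\e^l$. Again $(i)$--$(iv)$ hold, with
$\kappa_\e=2$ and $\mu_\e\to1/4$.
\end{proof}

The step of \cite{CLN} that fails for these examples is the use of its Claim 3.
The quantity $R(\e_0)$ there is the maximum of a remainder of order
$\e^{k-r+1}$, and it tends to $0$ with $\e_0$. The comparison of degrees
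requires instead the maximum of that remainder divided by $|\e|^{k-r+1}$, which
need not be small.

\smallskip

We end with the example that justifies our reading of $(iv)$.

\begin{example}\label{ex}
Let $g(a_1,a_2,b,\e)=(\e(a_1-1),\e^2,b)$, $k=r=l=1$ and $\be=0$. Let $V$ be the
open disc of radius $1/2$ centered at $a_\e=(1,0)$. Then
$|\p_\al\CF^1(a_\e,\e)\xi|=|\e||\xi_1|\geq|\e||\xi|/\sqrt2$ for all $\xi\in V$,
but $g$ has no zero for $\e\neq0$.
\end{example}

\end{document}
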